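\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem*{keylem}{Key Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{agree}{Convention}
\DeclareMathOperator{\tb}{tb}
\newcommand{\simI}{\sim_{\mathrm I}}
\newcommand{\simII}{\sim_{\mathrm{II}}}

\title[Staircases for rectangular diagrams]{Staircases for rectangular
diagrams. A short proof of the Dynnikov--Prasolov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Dynnikov and Prasolov on the
independence of the two types of simplifications of a rectangular diagram.
The proof is purely combinatorial and relies on no outside results.
Spanning discs and their foliations are replaced by a sequence of empty
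rectangles whose corners form two trees. The Legendrian criterion for
simplifiability and the generalized Jones conjecture are recovered as
corollaries.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Stabilizations and destabilizations of rectangular diagrams come in two types.
I.~Dynnikov and M.~Prasolov discovered in~\cite{DP} that simplifying a diagram
by moves of one type never destroys a simplification of the other type. From
this they derived a criterion for simplifiability in terms of Legendrian links
and a proof of Jones' conjecture on minimal braids. The purpose of the present
paper is to prove their theorem by elementary means.

The theorem is a statement about finite sets of points on a torus, but its proof
in~\cite{DP} takes place in three-space. A destabilization is encoded by a
bypass, which is carried along by a calculus of $\Theta$-diagrams. The bypass is
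then spanned by a disc with a prescribed framing, and the disc is put in general
position with respect to an open book. Finally, the induced foliation is
simplified by the method of~\cite{Ben,BM,Cro,Dyn}. This requires an Euler
characteristic count, five local modifications of the foliation, and the
negativity of the Thurston--Bennequin number of the unknot.

D.~LaFountain and W.~Menasco~\cite{LM} found another proof of Jones' conjecture.
It uses braid foliations on annuli and does not address the theorem on
rectangular diagrams. An independence property for surfaces is established
in~\cite{DP21} by means of a much larger apparatus.

We encode a hidden destabilization by a \emph{staircase}. This is a sequence of
empty rectangles, each starting at the upper right corner of the previous one,
whose remaining corners form two trees. Two facts are proved about staircases.
First, a staircase can be shortened by folding it at a leaf of one tree, and a
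shortest staircase is a visible destabilization. Second, a staircase can be
carried through a commutation or a type~I destabilization, by one explicit
formula that serves both moves. The theorem follows at once. No surfaces,
isotopies, or facts from contact topology are involved.

Several ideas are borrowed. The strategy of transporting a witness and then
shortening it is that of~\cite{DP}, and the path $\alpha$ below plays the part
of a bypass. Our way of breaking the edges of $\alpha$ comes from the proof
of~\cite[Proposition~2]{DP}. Informally, a staircase is a rectangular diagram of
a disc in the sense of~\cite{DP17}, with the rectangles listed along a dividing
curve as in~\cite{DP21}. Its two trees are analogues of the graphs of positive
and negative singularities that go back to~\cite{Ben}. Our shortening step is a
combinatorial form of smoothing out a wrinkle~\cite{BM,Dyn,DP}, and it acts on a
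tree as a Stallings fold~\cite{Sta}. The cutting in Lemma~\ref{cut} is a variant
of the wrinkle creation of~\cite{DP21}. What is new, as far as we know, is the
transport formula of Section~\ref{proofsec}, together with the observation that
the two trees can replace all the topology. Since our staircases are built
directly, the lemma of~\cite{DP} about bypasses spanned by arbitrary embedded
discs is neither used nor reproved.

\begin{agree}
As in~\cite{DP}, components of diagrams may be colored, and some or all of them
may be oriented. Every construction below respects these data, and we do not
mention them again until Section~\ref{applsec}, where all links are oriented.
\end{agree}

\section{Rectangular diagrams}

We work on the torus $S^1\times S^1$, where $S^1=\mathbb R\cup\{\infty\}$. For
distinct $a,b\in S^1$ we write $[a;b]$ for the closed arc going from $a$ to $b$
in the positive direction, and $(a;b)$, $[a;b)$, $(a;b]$ for the corresponding
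open and half-open arcs. The circles $\{x\}\times S^1$ and $S^1\times\{y\}$ are
called \emph{the column}~$x$ and \emph{the row}~$y$. Both are called
\emph{lines}.

\begin{defi}
\emph{A rectangular diagram} is a finite subset $R$ of the torus that meets
every line in zero or two points. Its points are \emph{vertices}, and a pair of
vertices on one line is \emph{an edge}. \emph{The complexity} $c(R)$ is the
number of vertical edges.
\end{defi}

The link represented by $R$ is obtained by drawing the edges in the plane, the
vertical ones passing over the horizontal ones. We identify diagrams that differ
by orientation-preserving homeomorphisms of the two factors of the torus. This
absorbs the cyclic permutations of~\cite{DP}, and the following
\emph{elementary moves} remain.
\begin{itemize}
\item \emph{A commutation} exchanges two neighboring columns of $R$ whose pairs
of vertices project into two disjoint arcs of the vertical circle, or does the
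same with two rows.
\item \emph{A stabilization} at a vertex $P$ replaces $P$ by the other three
corners of a small square with a corner at $P$. This creates two \emph{short}
edges. The stabilization has \emph{type~I} if $P$ is the lower left or upper
right corner of the square, and \emph{type~II} otherwise. The inverse move is
\emph{a destabilization} of the same type.
\end{itemize}

\emph{An elementary simplification} of type~I or~II is a sequence of commutations
followed by one destabilization of that type. We write $R\simI R'$ if $R$ and
$R'$ are related by commutations and type~I stabilizations and destabilizations,
and define $\simII$ likewise.

The transposition $(x,y)\mapsto(y,x)$ and the half-turn $(x,y)\mapsto(-x,-y)$
preserve the types of moves. The reflection $(x,y)\mapsto(-x,y)$ exchanges them.

\begin{defi}\label{mergedef}
Let $a$ and $b$ be neighboring columns of $R$, with $b$ on the right, and let
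their vertices be $(a,p)$, $(a,w)$, $(b,w)$, $(b,q)$, where $p\ne q$.
\emph{The merge} of these columns \emph{along} the edge $\{(a,w),(b,w)\}$
replaces the four vertices by $(d,p)$ and $(d,q)$, where $d\in[a;b]$. It has
\emph{type~I} if $w,p,q$ follow in this cyclic order, and \emph{type~II}
otherwise. Merges of rows are defined by transposition.
\end{defi}

The next lemma is well known; compare~\cite[Lemma~2]{DP}.

\begin{lemm}\label{slide}
\emph{(i)} A destabilization is a merge of the same type along either of its
short edges. A merge is an elementary simplification of the same type.

\emph{(ii)} Let $R$ be a stabilization of $R'$. Commutations turn $R$ into a
stabilization of $R'$ of the same type at any prescribed vertex of the same
component. Alternatively, one may prescribe an edge of this component of $R$
that is to become short.
\end{lemm}

\begin{proof}
In the notation of Definition~\ref{mergedef}, the row $w$ can be commuted past
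every row except $p$ and $q$. Move it up or down until it is next to one of these
two. The result is a stabilization of the merged diagram. For a type~I merge the
missing corner of the square is the upper right one if we move up, and the lower
left one if we move down. For a type~II merge it is the upper left or the lower
right one, respectively. All four kinds of stabilizations arise in this way,
which proves~(i).

Passing from one extreme position of $w$ to the other carries the stabilization
from one end of a vertical edge of $R'$ to the other end. It also advances the
pair of short edges by one step along the component of~$R$. Alternating this
operation with the transposed one, we go around the whole component. This
proves~(ii).
\end{proof}

The following is the main theorem of~\cite{DP}.

\begin{theo}[{\cite[Theorem~1]{DP}}]\label{main}
Suppose that $R'$ is obtained from a rectangular diagram $R$ by $k$ successive
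elementary simplifications of type~I, and $R''$ is obtained from $R$ by $\ell$
successive elementary simplifications of type~II. Then:
\begin{itemize}
\item $\ell$ successive elementary simplifications of type~II take $R'$ to a
diagram that is $\simI$-equivalent to $R''$;
\item $k$ successive elementary simplifications of type~I take $R''$ to a
diagram that is $\simII$-equivalent to $R'$.
\end{itemize}
\end{theo}

The proof occupies Sections~\ref{stairsec} and~\ref{proofsec}.

\section{Staircases}\label{stairsec}

\subsection{Tiles and trees}
We regard a finite subset of the torus as a bipartite graph. Its \emph{nodes}
are the lines that meet the subset, and a point $(x,y)$ joins the column $x$ to
the row $y$.

Let $n\geqslant2$ be even, and let $P_j=(x_j,y_j)$, $0\leqslant j\leqslant n$,
be distinct points such that no two consecutive ones lie on one line. The closed
rectangles
$$T_j=[x_{j-1};x_j]\times[y_{j-1};y_j],\qquad 1\leqslant j\leqslant n,$$
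are called \emph{tiles}. The lower left and upper right corners of $T_j$ are
$P_{j-1}$ and~$P_j$. Its other two corners, $(x_{j-1},y_j)$ and $(x_j,y_{j-1})$,
are the $j$th steps of the two \emph{walks}
$$x_0,\,y_1,\,x_2,\,\ldots,\,x_n\qquad\text{and}\qquad
  y_0,\,x_1,\,y_2,\,\ldots,\,y_n.$$

\begin{defi}
The sequence $\Sigma=(P_0,\ldots,P_n)$ is \emph{a staircase} on an edge $e$ of a
rectangular diagram $R$ if the following holds:
\begin{itemize}
\item[(S1)] $e=\{P_0,P_n\}$, and no other vertex of $R$ lies in a tile;
\item[(S2)] a corner of one tile can lie in another tile only as its corner;
\item[(S3)] each walk traces out a tree, the two trees have no common node, and
no node other than $x_0,y_0,x_n,y_n$ contains a vertex of $R$.
\end{itemize}
\end{defi}

The walk that starts at the line of $e$ is closed; denote its tree
by~$\Gamma_0$. The other walk connects the lines of the two edges adjacent to
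$e$; denote its tree by $\Gamma_1$. Let $\alpha$ be the set of points of the
unique simple path in $\Gamma_1$ between these two lines. Then
$$R_\Sigma=(R\setminus e)\cup\alpha$$
is a rectangular diagram by (S1) and~(S3).

The transposition takes staircases to staircases. So does the half-turn, if we
reverse the numbering of the points.

Throughout, $X$ denotes the set of all corners of tiles and all vertices of~$R$.
By (S1) and (S2), every tile is \emph{empty}, that is, it meets $X$ only in its
own corners. A line disjoint from $X$ is called \emph{free}.

\begin{lemm}\label{nest}
\emph{(i)} Sides of different tiles that lie on the same line have disjoint
interiors.

\emph{(ii)} If a row contains no corners, then the arcs cut on it by two
different tiles are disjoint, or one lies in the interior of the other.
\end{lemm}

\begin{proof}
(i) Otherwise the two sides coincide by (S2). A point $P_j$ joins nodes of
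different trees, so it is never an upper left or a lower right corner. Hence
exactly one end of the common side has the form $P_j$, and the two tiles are
$T_j$ and $T_{j+1}$. But their sides leave $P_j$ in opposite directions.

(ii) Let tiles $I\times H$ and $I'\times H'$ meet the row, and let
$I\cap I'\ne\varnothing$. We may assume that an endpoint of $I$ lies in $I'$.
By~(i) it lies in the interior of $I'$. By (S2) the endpoints of $H$ are outside
$H'$, so $H'$ lies in the interior of $H$. By (S2) again the endpoints of $I'$
are outside $I$, so $I$ lies in the interior of $I'$.
\end{proof}

\subsection{Staircases and simplifications}

\begin{lemm}\label{start}
If $R\mapsto R'$ is a type~II merge along an edge $e$, then there is a staircase
$\Sigma$ on $e$ with $R_\Sigma\simI R'$.
\end{lemm}

\begin{proof}
By symmetry we may use the notation of Definition~\ref{mergedef}, with the
cyclic order $w,q,p$. Take a column $r\in(a;b)$ and a row $v\in(q;p)$ disjoint
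from~$R$. The points $(a,w)$, $(r,v)$, $(b,w)$ form a staircase $\Sigma$ with
walks $a,v,b$ and $w,r,w$. The diagram $R_\Sigma$ is obtained by moving $e$ to
the row~$v$. Since $v,p,q$ follow in this cyclic order, a type~I merge takes
$R_\Sigma$ to~$R'$.
\end{proof}

\begin{prop}\label{fold}
If $\Sigma$ is a staircase on an edge of $R$, then $R$ admits an elementary
simplification $R\mapsto R'$ of type~II with $R'\simI R_\Sigma$.
\end{prop}

\begin{proof}
We use induction on $n$. Take a node of $\Gamma_0$ farthest from the start of
the closed walk. On reaching it, the walk turns back. By symmetry we may assume
that this node is a column $x_j$, $0<j<n$, so that $y_{j-1}=y_{j+1}$. Write
$$P_{j-1}=(a,w),\qquad P_j=(r,v),\qquad P_{j+1}=(b,w).$$
Then $r,w$ are nodes of $\Gamma_0$, and $a,v,b$ are nodes of $\Gamma_1$. We have
$$T_j=[a;r]\times[w;v],\qquad T_{j+1}=[r;b]\times[v;w],$$
and $a,r,b$ follow in this cyclic order because $T_j$ is empty.

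Let $A$ and $B$ be the blocks of columns meeting $X$ in $(a;r)$ and $(r;b)$,
respectively; see Fig.~\ref{foldfig}. Since both tiles are empty, the heights of
the points of $X$ lie
$$\text{in }[v;w]\text{ on }a,\quad\text{in }(v;w)\text{ on }A,\quad
  \text{in }(w;v)\text{ on }B,\quad\text{in }[w;v]\text{ on }b.$$
The column $r$ contains no vertices of $R$ or $R_\Sigma$. Therefore the
rearrangement of columns
$$a,\,A,\,r,\,B,\,b\quad\longmapsto\quad B,\,a,\,r,\,b,\,A$$
changes both $R$ and $R_\Sigma$ by commutations. We perform it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\filldraw[fill=gray!25] (0,0) rectangle (2,1.3);
\filldraw[fill=gray!25] (2,1.3) rectangle (4,2.6);
\draw[dotted] (0,0) rectangle (4,2.6);
\node at (1,0.65) {$T_j$}; \node at (3,1.95) {$T_{j+1}$};
\node at (1,1.95) {$A$};   \node at (3,0.65) {$B$};
\fill (0,0) circle (2.5pt); \fill (2,1.3) circle (2.5pt);
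\fill (4,2.6) circle (2.5pt);
\node at (0,-0.4) {$a$}; \node at (2,-0.4) {$r$}; \node at (4,-0.4) {$b$};
\node at (-0.4,0) {$w$}; \node at (-0.4,1.3) {$v$}; \node at (-0.4,2.6) {$w$};
\draw[->] (4.7,1.3)--(5.8,1.3);
\draw[dotted] (6.5,0) rectangle (10.5,2.6);
\draw[dotted] (6.5,1.3)--(10.5,1.3);
\draw (8.5,0)--(8.5,2.6); \fill (8.5,0) circle (2.5pt);
\node at (7.5,0.65) {$B$}; \node at (9.5,1.95) {$A$};
\node at (8.5,-0.4) {$a=r=b$};
\end{tikzpicture}
\caption{Folding. The torus is cut along the row $w$}\label{foldfig}
\end{figure}

Suppose that $n=2$. Then $e=\{(a,w),(b,w)\}$ and $\alpha=\{(a,v),(b,v)\}$. The
other vertices $(a,p)$ and $(b,q)$ on these columns are such that $v,p,w,q$
follow in this cyclic order. Thus the merge of $a$ and $b$ has type~II in $R$
and type~I in~$R_\Sigma$. The two merges give the same diagram, and we are done.

Suppose that $n>2$. Then at most one of the columns $a,b$ contains vertices
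of~$R$. Indeed, otherwise $e$ connects these columns by (S3). Its row lies in
$[v;w]\cap[w;v]$ and is a node of $\Gamma_0$, so it is $w$. This gives
$\{P_0,P_n\}=\{P_{j-1},P_{j+1}\}$, that is, $n=2$.

Now collapse $a,r,b$ to a single column, which does not change $R$ any further,
and delete $P_j$ and $P_{j+1}$ from the sequence. The only points of $X$ that get
identified are the corners of $T_j$ and $T_{j+1}$ lying on the same row. We claim
that the resulting sequence $\Sigma'$ is a staircase.

Consider a tile $T=I\times H$ other than $T_j$ and $T_{j+1}$. If neither endpoint
of $I$ is in $[a;b]$, then $T$ stays empty. By Lemma~\ref{nest}(i) it has no side
on $r$. So, up to the half-turn, we may assume that it has a side on $a$ or
in~$A$. The endpoints of $H$ then lie in $[v;w]$, and there are two cases.
\begin{itemize}
\item $H\subset[v;w]$. The other side of $T$ is not in $B$, and it is not on $b$
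by Lemma~\ref{nest}(i). Within the band $S^1\times[v;w]$ the whole operation
just erases the corners of $T_{j+1}$ and keeps the cyclic order of the columns
of all other points. Hence $T$ stays empty.
\item $H\supset[w;v]$. By Lemma~\ref{nest}(i) the side is not on $a$, so it is
in~$A$. Since $T$ contains neither $(a,w)$ nor $(r,w)$, we have $I\subset(a;r)$.
Hence $T$ moves together with the block $A$ and stays empty.
\end{itemize}
This proves (S1) and (S2). The new closed walk runs in $\Gamma_0$ with the leaf
$r$ removed. The other walk runs in the graph obtained from $\Gamma_1$ by folding
together the two steps from $v$ to $a$ and from $v$ to $b$. This graph is again a
tree, and (S3) follows.

If the path $\alpha$ visits at most one of $a,b$, then the collapse does not
change it. Otherwise $\alpha$ passes through $a,v,b$ consecutively, because
$\Gamma_1$ is a tree, and $R_{\Sigma'}$ results from merging $a$ and $b$ along
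the edge on the row $v$. The other vertices of $R_\Sigma$ on $a$ and $b$ have
heights in $(v;w)$ and $(w;v)$, respectively, so this merge has type~I. In both
cases $R_{\Sigma'}\simI R_\Sigma$, and the induction hypothesis applies
to~$\Sigma'$.
\end{proof}

\subsection{The Key Lemma and its consequences}

\begin{keylem}
Let $\Sigma$ be a staircase on an edge $e$ of $R$. Suppose that either
\begin{itemize}
\item $R\mapsto R^*$ is a commutation, or
\item $e$ is vertical, and $R\mapsto R^*$ is a type~I merge of two columns
neither of which contains $e$.
\end{itemize}
Then there is a staircase $\Sigma^*$ on the corresponding edge of $R^*$ such that
$R^*_{\Sigma^*}\simI R_\Sigma$.
\end{keylem}

We postpone the proof to the next section and first deduce the main results.

\begin{theo}[{\cite[Theorem~5]{DP}}]\label{single}
Let $R_1\simI R_2$, and let $R_1\mapsto R_1'$ be an elementary simplification of
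type~II. Then there is an elementary simplification $R_2\mapsto R_2'$ of type~II
with $R_2'\simI R_1'$.
\end{theo}

\begin{proof}
We may assume that $R_1\mapsto R_2$ is a single move. For a commutation there is
nothing to prove, so let it be a type~I stabilization or destabilization. On the
component of $R_1$ simplified by $R_1\mapsto R_1'$, choose a vertical edge $e$
neither of whose vertices is removed by the move $R_1\mapsto R_2$. Such an edge
exists: a stabilization removes a vertex from one column of a component having at
least two, and a destabilization removes vertices from two columns of a component
having at least three.

By Lemma~\ref{slide}, commutations take $R_1$ to a diagram in which a type~II
merge along $e$ gives $R_1'$. Lemma~\ref{start} provides a staircase on $e$ for
that diagram. Undoing the commutations with the help of the Key Lemma, we get a
staircase $\Sigma$ on the edge $e$ of $R_1$ with $(R_1)_\Sigma\simI R_1'$.

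There is then a staircase $\Sigma^*$ for $R_2$ with
$(R_2)_{\Sigma^*}\simI(R_1)_\Sigma$. For a destabilization this follows from the
Key Lemma and Lemma~\ref{slide}(i). A stabilization occurs at a vertex outside
all tiles, so we make its square small enough and take $\Sigma^*=\Sigma$. It
remains to apply Proposition~\ref{fold} to $\Sigma^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $R\simI R'$. Applying Theorem~\ref{single} in turn to each of the $\ell$
simplifications leading from $R$ to $R''$ gives the first assertion. The second
one is its image under the reflection.
\end{proof}

\begin{coro}[{compare~\cite[Theorem~7]{DP}}]\label{combine}
If $R_1$ and $R_2$ are related by elementary moves, then there is a diagram $R$
with $R_1\simI R\simII R_2$.
\end{coro}

\begin{proof}
By induction on the number of moves it suffices to prove the following: if
$E\mapsto F$ is a type~II stabilization or destabilization and $F\simI G$, then
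$E\simI E'\simII G$ for some $E'$. If $F$ is a stabilization of $E$, this follows
from Theorem~\ref{single}.

Let $E$ be a stabilization of $F$. We show that $E'$ can be taken to be a type~II
stabilization of $G$. For this we may assume that $F\mapsto G$ is a single
commutation of columns, a type~I merge of columns, or the inverse of such a merge.
Every component of $F$ has a vertex off the columns involved, and by
Lemma~\ref{slide}(ii) we may assume that the stabilization occurs at such a
vertex. Then the same move applies to $E$ and yields a type~II stabilization
of~$G$.
\end{proof}

\section{Proof of the Key Lemma}\label{proofsec}

By symmetry we may assume that the move involves two columns. They are neighbors
in $R$, but columns of the staircase may lie between them. We proceed as follows.
\begin{itemize}
\item We cut some tiles so that each of these columns gets a point at which it
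can be broken.
\item We break every such column into two halves, and move the halves of one kind
to the left of all halves of the other kind.
\item We check that the tiles stay empty, that the trees are merely unfolded, and
that $R_\Sigma$ stays in its $\simI$-class.
\end{itemize}

\subsection{Cutting tiles}

\begin{lemm}\label{cut}
Let $Q=(x,u)$ be a point on a free row. One can insert points into $\Sigma$ so as
to get a staircase with the same $R_\Sigma$ for which either
\begin{itemize}
\item $Q$ lies in no tile and $u$ is still free, or
\item some new row $u'$ is a leaf of one of the trees, adjacent to the node $x$.
\end{itemize}
No new columns appear. The new rows, and all changes to the union of the tiles,
are confined to an arbitrarily thin band around the row~$u$.
\end{lemm}

\begin{proof}
Suppose that $Q$ lies in a tile, and let $T=[f;g]\times[p;q]$ be the widest such
tile. By Lemma~\ref{nest}(ii), no other tile contains $(f,u)$ or $(g,u)$. Take
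rows $u_-$ and $u_+$ just below and just above $u$, and insert the points
$(g,u_-)$, $(f,u_+)$ between $(f,p)$ and $(g,q)$. This replaces $T$ by three
empty tiles
$$[f;g]\times[p;u_-],\qquad[g;f]\times[u_-;u_+],\qquad[f;g]\times[u_+;q],$$
and the new corners lie in no other tile. The steps $f,q$ and $p,g$ of the walks
become $f,u_-,f,q$ and $p,g,u_+,g$. So each tree gains a leaf, and $\alpha$ does
not change. If $x\in\{f,g\}$, we are done. Otherwise $Q$ now lies in fewer tiles,
and we repeat the procedure.
\end{proof}

\subsection{Preparation}
Let $a$ and $b$ be the columns to be commuted or merged, with $b$ on the right.
There are rows $v,w$ such that the vertices of $R$ on $a$ have heights in
$[w;v)$, and those on $b$ have heights in $(v;w]$. For a commutation we take both
rows free. For a merge we take $w$ as in Definition~\ref{mergedef} and a free row
$v\in(p;q)$; this works because the merge has type~I. In the case of a merge,
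none of $a,b,w$ is a node, by (S3) and the assumption on~$e$. So in both cases
the row $w$ contains no corners.

Take free columns $s$ immediately to the left of $a$ and $t$ immediately to the
right of~$b$. We may assume that
\begin{equation}\label{ends}
\text{the points $(s,w)$ and $(t,w)$ lie in no tile.}
\end{equation}
For a merge this holds already, since $(a,w)$ and $(b,w)$ lie in no tile. For a
commutation we apply the transposed Lemma~\ref{cut} to these two points. Its
second alternative cannot occur because $w$ is not a node.

Let $\theta_1,\ldots,\theta_m$ be the columns in $(s;t)$ that meet $X$, listed
from left to right. For a merge we have $\theta_1=a$ and $\theta_m=b$. In a thin
band around $v$ disjoint from $X$ choose rows $v_1,\ldots,v_m$, listed from
bottom to top. Apply Lemma~\ref{cut} to the points $(\theta_i,v_i)$ one after
another, using disjoint thinner bands. Whenever the second alternative occurs,
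replace $v_i$ by the row $u'$. Put $Q_i=(\theta_i,v_i)$. Now, for every $i$,
\begin{equation}\label{breakpoints}
\begin{gathered}
\text{either $Q_i$ lies in no tile and $v_i$ is free,}\\
\text{or $v_i$ is a leaf joined to $\theta_i$ by the point $Q_i$.}
\end{gathered}
\end{equation}
In both cases the row $v_i$ contains no vertices of $R$ or $R_\Sigma$, and $Q_i$
is not one of the points $P_j$. Every tile meets the set
$$Y=X\cup\{Q_1,\ldots,Q_m\}$$
only in its own corners.

Call a tile \emph{crossing} if it meets the segment $(s;t)\times\{w\}$.
By~\eqref{ends} such a tile has the form
\begin{equation}\label{crossing}
T=[\theta_i;\theta_k]\times[p;q],\qquad i<k.
\end{equation}
The points $Q_i$ and $Q_k$ are not interior to its sides. Hence, ordering the
rows upward from $w$, we have
\begin{equation}\label{order}
q\leqslant v_i<v_k\leqslant p.
\end{equation}

\subsection{Unfolding}
Choose columns in $(s;t)$ in the order
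$$\theta_1^-<\ldots<\theta_m^-\leqslant\theta_1^+<\ldots<\theta_m^+,$$
where $\theta_m^-=\theta_1^+$ for a merge and $\theta_m^-\ne\theta_1^+$ for a
commutation. We replace the column $\theta_i$, cut at the row $w$, by the broken
line
$$\lambda_i=\bigl(\{\theta_i^+\}\times(w;v_i]\bigr)\cup
\bigl([\theta_i^-;\theta_i^+]\times\{v_i\}\bigr)\cup
\bigl(\{\theta_i^-\}\times[v_i;w)\bigr)$$
with bends at $Q_i^\pm=(\theta_i^\pm,v_i)$; see Fig.~\ref{unfoldfig}. Since $v_i$
increases with $i$,
\begin{equation}\label{monotone}
\begin{gathered}
\text{$\lambda_1,\ldots,\lambda_m$ are disjoint and meet every row}\\
\text{other than $w$ in this order from left to right.}
\end{gathered}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.15cm,y=0.85cm]
\fill[gray!25] (0,0) rectangle (1.2,1);
\fill[gray!25] (0,4) rectangle (1.2,5);
\fill[gray!25] (4,0) rectangle (5.2,2);
\fill[gray!25] (4,4) rectangle (5.2,5);
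\fill[gray!25] (5.2,2) rectangle (6.4,3);
\fill[gray!25] (6.4,3) rectangle (7.6,5);
\fill[gray!25] (6.4,0) rectangle (7.6,1);
\foreach \y/\lab in {0/w,1/q,2/v_i,3/v_k,4/p,5/w}
 {\draw[dotted] (-0.4,\y)--(8,\y); \node[left] at (-0.4,\y) {$\lab$};}
\draw[thick] (0,0)--(0,5); \draw[thick] (1.2,0)--(1.2,5);
\draw[thick] (6.4,0)--(6.4,2)--(4,2)--(4,5);
\draw[thick] (7.6,0)--(7.6,3)--(5.2,3)--(5.2,5);
\draw[->] (2.1,2.5)--(3.1,2.5);
\foreach \x/\y in {0/4,1.2/1,4/4,5.2/2,6.4/3,7.6/1}
 {\fill (\x,\y) circle (2.5pt);}
\foreach \x/\y in {0/2,1.2/3,4/2,6.4/2,5.2/3,7.6/3}
 {\filldraw[fill=white] (\x,\y) circle (2.5pt);}
\node at (0.6,0.5) {$T$};   \node at (0.6,4.5) {$T$};
\node at (4.6,0.5) {$N_1$}; \node at (4.6,4.5) {$N_1$};
\node at (5.8,2.5) {$N_2$};
\node at (7,0.5) {$N_3$};   \node at (7,4.5) {$N_3$};
\node[below] at (0,0) {$\theta_i$};     \node[below] at (1.2,0) {$\theta_k$};
\node[below] at (4,0) {$\theta_i^-$};   \node[below] at (5.2,0) {$\theta_k^-$};
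\node[below] at (6.4,0) {$\theta_i^+$}; \node[below] at (7.6,0) {$\theta_k^+$};
\node[above] at (4,5) {$\lambda_i$};    \node[above] at (5.2,5) {$\lambda_k$};
\end{tikzpicture}
\caption{Unfolding a crossing tile. Black dots belong to the staircase. White
dots are $Q_i,Q_k$ on the left and $Q_i^\pm,Q_k^\pm$ on the
right}\label{unfoldfig}
\end{figure}

For a point $P=(\theta_i,y)$ with $y\ne v_i,w$, let $P^*$ be the only point of
$\lambda_i$ on the row~$y$. For $P$ outside the strip $(s;t)\times S^1$, put
$P^*=P$. This map sends the vertices of $R$ on $a$ to the column $a^+$, and those
on $b$ to the column $b^-$, except that for a merge it drops the two vertices on
the row $w$. So in both cases the image of $R$ is~$R^*$.

Define $\Sigma^*$ to be the sequence $P_0^*,\ldots,P_n^*$ with two points
inserted for every crossing tile~\eqref{crossing}. Namely, by~\eqref{order} the
consecutive points $(\theta_i,p)$, $(\theta_k,q)$ go to $(\theta_i^-,p)$,
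$(\theta_k^+,q)$, and we expand this pair to
\begin{equation}\label{formula}
(\theta_i^-,p),\quad(\theta_k^-,v_i),\quad(\theta_i^+,v_k),\quad(\theta_k^+,q).
\end{equation}
Thus the crossing tile is replaced by three tiles
\begin{gather*}
N_1=[\theta_i^-;\theta_k^-]\times[p;v_i],\qquad
N_2=[\theta_k^-;\theta_i^+]\times[v_i;v_k],\\
N_3=[\theta_i^+;\theta_k^+]\times[v_k;q].
\end{gather*}
The inserted points are interior to the horizontal segments of $\lambda_i$ and
$\lambda_k$. By Lemma~\ref{nest}(ii), different crossing tiles have no vertical
sides on a common column. So the points of $\Sigma^*$ are distinct.

\subsection{The new tiles}
Let $Y^*$ consist of the points $P^*$ for all $P\in Y$ for which they are
defined, the points $Q_i^\pm$, and the inserted points. Each of them comes from a
point of $Y$: a point of $Y^*$ on $\lambda_l$ at height $y$ comes from
$(\theta_l,y)\in Y$. We show that every new tile meets $Y^*$ exactly in its
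corners. These corners come from old corners or from the points $Q_i$, so (S1)
and (S2) will follow.

Let $T$ be a non-crossing tile. If it meets the row $w$, then it is disjoint from
the strip and is not affected. Suppose that it does not meet this row. No $Q_l$
is interior to a side of $T$, so a side on $\theta_l$ corresponds to a vertical
segment of $\lambda_l$. The new tile is the rectangle with the corresponding
sides. By~\eqref{monotone}, a point of $Y^*$ in the new tile comes from a point
of $Y\cap T$, that is, from a corner of $T$. If this corner is not one of the
$Q_l$, the point is the corresponding new corner. If it is $Q_l$, then it is the
upper left or the lower right corner of $T$. In the first case the left side goes
to $\theta_l^+$, and in the second case the right side goes to $\theta_l^-$.
Either way the horizontal segment of $\lambda_l$ meets the new tile only in a
corner.

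Now let $T$ be the crossing tile~\eqref{crossing}. The corners of $N_1,N_2,N_3$
belong to $Y^*$ by~\eqref{order}. The half-turn exchanges the roles of the signs
$\pm$, and of $N_1$ and $N_3$. So it suffices to examine the following two kinds
of points of $Y^*$, neither of which can lie in~$N_3$.
\begin{itemize}
\item A point $(\theta_l^-,y)$ with $y\in[v_l;w)$ and $(\theta_l,y)\in Y$.
Suppose that it lies in $N_1$. Then $i\leqslant l\leqslant k$, and either the
point is $Q_i^-$ or $y\in[p;w)$. In the latter case $(\theta_l,y)$ lies in $T$,
so it is a lower corner of $T$, and our point is a lower corner of $N_1$. If the
point lies in $N_2$, then $l\geqslant k$ and $y\in[v_i;v_k]$, so it is the
corner~$Q_k^-$.
\item A point $(\theta_l^-,v_h)$ inserted for another crossing tile, whose sides
are on $\theta_h$ and $\theta_l$. By Lemma~\ref{nest}(ii), either $i<h<l<k$, or
both $h$ and $l$ lie outside $\{i,\ldots,k\}$. In the first case the row of the
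point misses $N_1$ and its column misses $N_2$. In the second case its column
misses $N_1$ and its row misses~$N_2$.
\end{itemize}

\subsection{The new trees}
Whenever $\theta_i$ is a node and $v_i$ is not, add the point $Q_i$ to the tree
of $\theta_i$. By~\eqref{breakpoints}, every node $\theta_i$ now has the adjacent
leaf~$v_i$. Replace each node $\theta_i$ by the two nodes $\theta_i^\pm$, each
point $Q_i$ of the trees by the two points $Q_i^\pm$, and every other point $P$
of the trees by~$P^*$. This splits a node in two and reconnects the halves by the
path $\theta_i^-,v_i,\theta_i^+$. So we again obtain two trees without common
nodes.

The walks of $\Sigma^*$ run in these trees. For a non-crossing tile this follows
from the description of its corners above. For a crossing tile,
formula~\eqref{formula} replaces the steps $\theta_i,q$ and $p,\theta_k$ by
$$\theta_i^-,\,v_i,\,\theta_i^+,\,q\qquad\text{and}\qquad
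  p,\,\theta_k^-,\,v_k,\,\theta_k^+.$$
A line of $R^*$ can be a node only if the corresponding line of $R$ was one, and
then it contains $P_0^*$ or $P_n^*$. This proves (S3). Thus $\Sigma^*$ is a
staircase.

It remains to compare $R^*_{\Sigma^*}$ with $R_\Sigma$. The new simple path is
obtained from $\alpha$ by applying $P\mapsto P^*$ and adding the points $Q_i^\pm$
whenever the two vertices of $R_\Sigma$ on $\theta_i$ go to different columns.
Hence we can pass from $R_\Sigma$ to $R^*_{\Sigma^*}$ in two stages.

First, split each such column of $R_\Sigma$ into two neighboring columns
connected by an edge on the row $v_i$. The left one receives the vertex with
height in $(v_i;w)$, and the right one the vertex with height in $(w;v_i)$. This
is the inverse of a type~I merge.

Now every column of the diagram in the strip is either \emph{negative}, that is,
destined for some $\theta_l^-$, or \emph{positive}, destined for some
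$\theta_i^+$. Its vertices have heights in $[v_l;w]$ or in $[w;v_i]$,
respectively. The second stage moves each negative column, with index $l$, to the
left past the positive columns with indices $i<l$. For $i<l$ the arcs $[v_l;w]$
and $[w;v_i]$ meet only at~$w$.

If $R\mapsto R^*$ is a commutation, there are no vertices on the row $w$, so all
these exchanges are commutations. If it is a merge, only $a$ and $b$ have
vertices on the row~$w$. We then commute the other negative columns to the left
of $a$, commute the other positive columns to the right of $b$, and perform the
type~I merge of $a$ and~$b$. In both cases $R^*_{\Sigma^*}\simI R_\Sigma$.

This completes the proof of the Key Lemma and of Theorem~\ref{main}.\qed

\section{Applications to Legendrian links and braids}\label{applsec}

The statements below, and the way they are deduced, are due to Dynnikov and
Prasolov~\cite{DP}. We include them to show that they need only
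Theorem~\ref{single}, Corollary~\ref{combine}, and the standard dictionaries
between diagrams and links. The first dictionary says that two diagrams represent
the same oriented link if and only if they are related by elementary
moves~\cite{Cro,Dyn}.

\subsection{Legendrian links}
Rotating a planar diagram $R$ counterclockwise by $\pi/4$ and turning its corners
into smooth points and cusps gives the front of a Legendrian link $L_R$. The
following is known; see~\cite[Section~4]{OST} and~\cite{NT}. Every Legendrian link
is equivalent to some $L_R$. The links $L_R$ and $L_{R'}$ are equivalent if and
only if $R\simI R'$. The Legendrian stabilizations of $L_R$ are exactly the links
given by the type~II stabilizations of~$R$.

Let $\bar R$ be the diagram $R$ rotated clockwise by $\pi/2$. This rotation
exchanges the two types of moves. The Thurston--Bennequin number of a front is
its writhe minus half the number of its cusps, whence
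\begin{equation}\label{tb}
\tb(L_R)+\tb(L_{\bar R})=-c(R).
\end{equation}

\begin{coro}
If $L_R$ is a Legendrian stabilization of $L'$, then $R$ admits an elementary
simplification $R\mapsto R'$ of type~II with $L_{R'}$ equivalent to~$L'$.
Consequently, $R$ admits an elementary simplification if and only if $L_R$ or
$L_{\bar R}$ can be destabilized.
\end{coro}

\begin{proof}
Represent $L'$ by a diagram $R_1'$. Some type~II stabilization $R_1$ of $R_1'$
satisfies $R_1\simI R$, and Theorem~\ref{single} applies.
\end{proof}

\begin{coro}
If $R$ has the least complexity in its link type, then $L_R$ has the largest
Thurston--Bennequin number in this link type.
\end{coro}

\begin{proof}
Let $R_1$ represent the same link. By Corollary~\ref{combine} there is $R_0$ with
$R_1\simI R_0\simII R$. By~\eqref{tb},
$$\tb(L_{R_1})+\tb(L_{\bar R})=-c(R_0)\leqslant-c(R)=\tb(L_R)+\tb(L_{\bar R}),$$
so $\tb(L_{R_1})\leqslant\tb(L_R)$.
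\end{proof}

\subsection{Jones' conjecture}
For a braid $\beta$, let $n(\beta)$ be the number of strands and $\epsilon(\beta)$
the exponent sum. An oriented diagram $R$ gives a braid $\beta_R$ if every
horizontal edge directed to the left is replaced by the complementary arc of its
row. The following is known; see~\cite{NT}. Every braid has the form $\beta_R$,
and the closure of $\beta_R$ is the link represented by~$R$. Cyclic permutations
and commutations preserve $n(\beta_R)$ and $\epsilon(\beta_R)$. Type~I
stabilizations preserve $\epsilon(\beta_R)-n(\beta_R)$, and type~II
stabilizations preserve $\epsilon(\beta_R)+n(\beta_R)$.

The next statement was conjectured in~\cite{Kaw,MT} as a generalization of a
question of V.~Jones~\cite{Jon}.

\begin{theo}[{\cite[Theorem~9]{DP}}]
Suppose that the closures of $\beta_1$ and $\beta_2$ are equivalent oriented
links, and that $\beta_1$ has the least possible number of strands. Then
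$$|\epsilon(\beta_2)-\epsilon(\beta_1)|\leqslant n(\beta_2)-n(\beta_1).$$
\end{theo}

\begin{proof}
Write $\beta_i=\beta_{R_i}$. Take $R$ with $R_1\simI R\simII R_2$, and put
$\beta=\beta_R$. Then
$$\epsilon(\beta)-n(\beta)=\epsilon(\beta_1)-n(\beta_1),\qquad
  \epsilon(\beta)+n(\beta)=\epsilon(\beta_2)+n(\beta_2).$$
Subtracting and using $n(\beta)\geqslant n(\beta_1)$, we get
$$\epsilon(\beta_1)-\epsilon(\beta_2)=n(\beta_1)+n(\beta_2)-2n(\beta)
\leqslant n(\beta_2)-n(\beta_1).$$
A diagram $R$ with $R_2\simI R\simII R_1$ gives the same bound for
$\epsilon(\beta_2)-\epsilon(\beta_1)$.
\end{proof}

\end{document}
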